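# Heating in current carrying molecular junctions at arbitrary electron–phonon coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

The fraction $\alpha$ of the electrical power that a molecular junction releases into its phonon bath is studied without expanding in the electron–phonon coupling. For a bath that couples with dimensionless strength $g^2$ to the charge of the bridge, we show that $\alpha\le 2g^2/(1+2g^2)$ at zero temperature, for any bridge, electronic interaction, contact strength and bias. The constant is optimal, and one explicit term extends the bound to finite temperature. When screening by the leads is matched to the phonon coupling, the problem is solved exactly for a tight binding bridge of any length. In these junctions $\alpha\le g^2$ at all temperatures, and a weakly coupled vibration cannot be heated above $T\cosh(e\phi/2k_BT)$. For independent baths on different sites we obtain $\alpha$ in the hopping limit, where it does not approach unity with increasing bridge length.

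## 1. Introduction

A current of 1 nA under a bias of 1 V supplies enough energy to break a chemical bond in less than a nanosecond. The stability of a molecular junction therefore depends on two quantities. One is the fraction $\alpha=I_h/I\phi$ of the supplied power that goes into nuclear motion rather than into the leads. The other is the temperature that this motion reaches.

Segal and Nitzan [1] estimated both for a tight binding bridge. They treated one electron at a time in the Redfield approximation and found numerically that $\alpha\approx0.1$–$0.3$, with a temperature rise of a few degrees. Later work used first principles perturbation theory [2], self-consistent Green's functions [3], Marcus rates [4] and numerically exact hierarchies for specific models [5]. It also showed that a current can make a vibration unstable [6].

Analytical results beyond these approaches are limited. The heat current between a lead and a phonon bath is known for a broad level in an unbiased junction [7]. Bounds exist for heat flow between two boson baths, and for heat flow in elastic scattering theory [8]. A tunnel junction in an Ohmic environment gives that environment a fixed share of the power, to lowest order in tunneling [9]. We know of no bound on $\alpha$ in terms of the coupling, and no closed expression for it, that holds for a molecular bridge at finite bias to all orders in both the contacts and the phonon coupling.

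This paper provides both for a bath that responds to the charge of the bridge. The physical reason is that a metal lead is itself a bath of oscillators, and an electron cannot enter the molecule without exciting it. Only one combination of lead and phonon oscillators is driven, and its energy is divided between the two in a fixed ratio. Such combinations have been used to study the conductance and phase diagram of a dissipative level [10]. Applied to heat, and combined with an entropy inequality, they give

$$I_h\le\frac{2g^2}{1+2g^2}\left(I\phi+2\sqrt{P_T\,I\phi}\right),\qquad P_T=\frac{\pi k_B^2T^2}{12\hbar},\tag{1}$$

where $P_T$ is the thermal energy flux of one channel [11].

Section 2 defines the model. Section 3 treats the hopping limit, including the independent site baths of Ref. 1. Section 4 derives Eq. (1) and shows that its constant is optimal. Section 5 gives the exact solution, and Section 6 bounds the temperature rise. Section 7 concludes.

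## 2. Model and Notation

We set $\hbar=k_B=e=1$, $\beta=1/T$ and $\phi=\mu_L-\mu_R>0$. The electrons are spinless, and the Hamiltonian is

$$H=H_M+H_J+H_{JM}+H_B+F+H_S.\tag{2}$$

The bridge Hamiltonian $H_M$ acts in a many-electron space of finite dimension $d$ and conserves the number $\hat N$ of electrons on the bridge. It is otherwise arbitrary.

The leads $j=L,R$ are taken in the wide band limit. Each is a channel of unit velocity and length $\ell$:

$$H_J=\sum_{j,p}p:\!c^\dagger_{jp}c_{jp}\!:,\qquad H_{JM}=\sum_jX_j^\dagger\psi_j+\mathrm{h.c.},\qquad\psi_j=\ell^{-1/2}\sum_pc_{jp}.\tag{3}$$

Here $p$ is a multiple of $2\pi/\ell$, and $X_j$ is any bridge operator that lowers $\hat N$ by one. For the $N$-site chain of Ref. 1, $X_L=\sqrt{\Gamma_L}\,d_1$ and $X_R=\sqrt{\Gamma_R}\,d_N$.

For $k>0$, define the density modes

$$b_{jk}=\gamma_k\sum_pc^\dagger_{j,p-k}c_{jp},\qquad\gamma_k=\sqrt{2\pi/k\ell},\qquad b_{\pm k}=(b_{Lk}\pm b_{Rk})/\sqrt2.\tag{4}$$

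We use three standard identities [12]. The $b_{jk}$ are canonical bosons. $H_J$ equals $\sum_{j,k}k\,b^\dagger_{jk}b_{jk}$ plus a function of the lead particle numbers $N_j$. Finally, $[b_{jk},\psi_j]=[b_{jk}^\dagger,\psi_j]=-\gamma_k\psi_j$. The last identity implies, for any cutoff $\omega_c$,

$$\psi_j=\psi_j'\exp\sum_{k<\omega_c}\gamma_k\,(b_{jk}-b^\dagger_{jk}),\tag{5}$$

where $\psi'_j$ commutes with all density modes below $\omega_c$.

The phonons are placed on the same frequency grid, $H_B=\sum_kk\,a_k^\dagger a_k$, and the remaining terms are

$$F=\hat N\sum_kk\gamma_kg_k(a_k+a_k^\dagger),\qquad H_S=\hat N\sum_kk\gamma_k\frac{q_k}{\sqrt2}(b_{+k}+b_{+k}^\dagger).\tag{6}$$

The phonon spectral density is $\omega g^2(\omega)$, with $g(\omega)$ arbitrary. $H_S$ is a static interaction between the bridge charge and the lead densities, and $q(\omega)<1$ is the fraction of the charge that it screens. Both $g$ and $q$ vanish above $\omega_c$.

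We call the bath Ohmic if $g$ is constant up to a cutoff far above the other energies. The thermal coupling parameter of Ref. 1, which is the zero frequency noise of the site energy, is then $\kappa=2\pi g^2T$. The values $\kappa=50\ \mathrm{cm}^{-1}$ and $T=300$ K used there correspond to $g^2=0.038$.

For $q=0$ and one site, Eq. (2) is the many-electron form of the model of Ref. 1. For several sites it is the case in which all sites see the same bath. The numerical work of Ref. 1 used an independent bath for each site, and we consider that case in Section 3.

The polaron transformation

$$W=\exp\Big\{-\hat N\sum_k\gamma_k\Big[g_k(a_k^\dagger-a_k)+\frac{q_k}{\sqrt2}(b_{+k}^\dagger-b_{+k})\Big]\Big\}\tag{7}$$

removes $F$ and $H_S$. It gives $\tilde H=W^\dagger HW=H_M'+H_J+H_B+\tilde H_{JM}$, with

$$H_M'=H_M-\hat N^2\sum_kk\gamma_k^2\left(g_k^2+q_k^2/2\right).\tag{8}$$

Since $X_j^\dagger$ raises $\hat N$ by one, it acquires one displacement factor. This factor commutes with the exponential in Eq. (5), so the exponents add:

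$$\tilde H_{JM}=\sum_jX_j^\dagger\psi_j'\exp\sum_{k<\omega_c}\frac{\gamma_k}{\sqrt2}\Big[\varrho_k(s_k-s_k^\dagger)\pm(b_{-k}-b_{-k}^\dagger)\Big]+\mathrm{h.c.}\tag{9}$$

The upper sign applies to $j=L$, and we have introduced

$$\varrho_k\cos\theta_k=1-q_k,\qquad\varrho_k\sin\theta_k=\sqrt2\,g_k,$$
$$s_k=\cos\theta_k\,b_{+k}-\sin\theta_k\,a_k,\qquad u_k=\sin\theta_k\,b_{+k}+\cos\theta_k\,a_k.\tag{10}$$

We work in this frame from now on. Initially the bridge is in an arbitrary state, and the reservoirs are in the state

$$\rho_0\propto e^{-\beta K},\qquad K=H_J-\sum_j\mu_jN_j+H_B.$$

Let $Q_B(t)$ and $Q(t)$ be the increases of $\langle H_B\rangle$ and $\langle K\rangle$. Steady state rates are obtained by taking $\ell\to\infty$ at fixed $t/\ell<1$, so that no excitation returns to the junction. As usual we assume that these rates exist and that the energy stored at the junction stays finite. Then $Q_B/t\to I_h$ in either frame, and conservation of energy and charge gives $Q/t\to I\phi$.

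## 3. Heat release – the hopping limit

Consider first an Ohmic bath with $q=0$, to lowest order in tunneling. Transport then consists of separate golden rule transitions.

Each reservoir $m$ contributes a factor $\Phi(t)^{\nu_m}$ to the correlation function that determines a rate [13], where $\Phi(t)\propto1/\sinh\pi T(t-i0)$. A lead that gives or takes one electron has $\nu_m=1$. A bath whose coupled charge changes by $\delta n$ has $\nu_m=g^2\delta n^2$. Put $\nu=\sum_m\nu_m$. A transition that releases the energy $\epsilon$, chemical potentials included, has a rate proportional to $\int dt\,e^{i\epsilon t}\Phi^\nu$.

The heat flow into reservoir $m$ is obtained by applying $i\partial_t$ to its own factor. This turns $\Phi^\nu$ into $(\nu_m/\nu)\,i\partial_t\Phi^\nu$. After an integration by parts, the mean heat per transition is

$$\epsilon_m=\frac{\nu_m}{\nu}\,\epsilon,\tag{11}$$

for either sign of $\epsilon$ and at any temperature. This extends the ratio found in Ref. 9.

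Now take the chain of Ref. 1, with an independent bath on each site, polaron shifted site energies $E_n$, and weak hopping. An internal hop gives all its energy to the baths. A hop across a contact gives them the share $g^2/(1+g^2)$. The net flux through every bond is $I$, so

$$\alpha=x+(1-x)\frac{g^2}{1+g^2},\qquad x=\frac{E_1-E_N}{\phi}.\tag{12}$$

Three consequences follow.

(1) Both potential profiles of Ref. 1 have $x=1/2$. For $g^2=0.038$ this gives $\alpha=0.52$ at every length $N\ge2$. The approach to unity anticipated there for long bridges does not occur in this limit, because most of the energy released at the contacts enters the leads.

(2) For $N\ge2$ and independent baths, $\alpha$ can be close to one at any $g>0$. No bound in terms of $g$ alone can improve on this value.

(3) For a single site, $\alpha=g^2/(1+g^2)$, whatever the bias and level position. We show next that a limit of this kind survives to all orders.

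## 4. A bound on heat release at any coupling

Define

$$\eta=\sup_\omega\sin^2\theta(\omega)=\sup_\omega\frac{2g^2(\omega)}{[1-q(\omega)]^2+2g^2(\omega)}.\tag{13}$$

*For every junction described by Eq. (2), at any bias and temperature,*

$$I_h\le\eta\left(I\phi+2\sqrt{P_T\,I\phi}\right).\tag{14}$$

For $q=0$ this is Eq. (1), with $g^2$ the largest value of $g^2(\omega)$.

To derive it, note that $u_k$ does not appear in Eq. (9). We also have

$$b_{+k}^\dagger b_{+k}+a_k^\dagger a_k=s_k^\dagger s_k+u_k^\dagger u_k.$$

Both $\tilde H$ and $K$ therefore separate into $\sum_kk\,u_k^\dagger u_k$ and a part that does not contain these modes. Since the leads and the bath start at the same temperature, the $u_k$ are thermal and uncorrelated with everything else at all times. Thus $\langle u_k^\dagger u_k\rangle=n_k\equiv(e^{\beta k}-1)^{-1}$ and $\langle u_k^\dagger s_k\rangle=0$.

Inserting $a_k=\cos\theta_k\,u_k-\sin\theta_k\,s_k$ into $H_B$ gives the exact relation

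$$Q_B(t)=\sum_kk\sin^2\theta_k\left(\langle s_k^\dagger s_k\rangle_t-n_k\right).\tag{15}$$

At $T=0$ every term in this sum is nonnegative. The reservoirs start in the ground state of $K$, so $\sum_kk\langle s_k^\dagger s_k\rangle_t\le Q(t)$. It follows that $Q_B\le\eta Q$, which is Eq. (14) at $T=0$.

At finite temperature the junction can also act as a heat pump, cooling some modes in order to heat others. Appendix A shows that the second law limits this effect to the square root term in Eq. (14).

The constant is optimal. Take $T=0$, an Ohmic bath, $q=0$ and $\mu_R=0$. Let the bridge have states $|0\rangle,|1\rangle,|2\rangle$ with charges $0,1,2$ and renormalized energies $0,\delta,2\delta$, where $0<2\delta<\phi$. Add a state $|v\rangle$ of charge 1 and energy $E_v\gg\phi$, and choose

$$X_L^\dagger=\sqrt\Gamma\,|v\rangle\langle0|,\qquad X_R^\dagger=\sqrt\Gamma\,\big(|2\rangle\langle v|+|1\rangle\langle0|+|2\rangle\langle1|\big).\tag{16}$$

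As $\Gamma\to0$, the only energetically allowed way out of $|0\rangle$ is the second order transition to $|2\rangle$ through $|v\rangle$. It takes one electron from each lead within a time $1/E_v$ and releases the energy $\phi-2\delta$. For $E_v/\phi\to\infty$ it is a single event with $\nu_L=\nu_R=1$ and $\nu_B=4g^2$. By Eq. (11) the bath receives the share $4g^2/(2+4g^2)=\eta$.

The bridge then returns to $|0\rangle$ by emitting two electrons into the right lead, each releasing the energy $\delta$. The cycle transfers one electron, so

$$\alpha=\eta\left(1-\frac{2\delta}{\phi}\right)+\frac{g^2}{1+g^2}\,\frac{2\delta}{\phi}.\tag{17}$$

This tends to $\eta$ as $\delta\to0$.

Some comments on Eq. (14) are in order.

(1) For $g^2=0.038$ and $q=0$ we have $\eta=0.071$. At $I\phi=1$ nW and 4.2 K the bound gives $\alpha\le0.084$. At 300 K, where $P_T=43$ nW, it gives $\alpha\le0.101$ for $I\phi=1\ \mu$W, but it is not useful at 1 nW. Section 5 covers that regime.

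(2) For $M$ lead channels in total, spin included, one uses $b_{+k}=M^{-1/2}\sum_jb_{jk}$. The same derivation then gives $\eta=Mg^2/(1+Mg^2)$ for $q=0$.

(3) Additional baths at temperature $T$, coupled to bridge operators that conserve $\hat N$, can be included in $K$. Equation (14) continues to hold for the heat received by the bath of Eq. (6).

## 5. An exact calculation of heat release

Phonon coupling increases $\varrho_k$ in Eq. (9), and screening decreases it. For any spectral density with $g^2(\omega)<1/2$, the two effects cancel if

$$q(\omega)=1-\sqrt{1-2g^2(\omega)}.\tag{18}$$

Then $\varrho_k=1$ and $\sin^2\theta_k=2g_k^2$. A related cancellation between purely electronic effects is described in Ref. 14.

Assume also that $H_M'$ is a tight binding Hamiltonian, with arbitrary site energies and couplings, and that the $X_j$ are linear in the site operators. The first assumption means that a charging energy cancels the attraction in Eq. (8). For one site it holds automatically.

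Comparison of Eqs. (5) and (9) now shows that $\tilde H$ is the Hamiltonian of the junction without interactions, with $b_{+k}$ replaced by $s_k$ and $a_k$ by $u_k$. This replacement is a unitary rotation that leaves $\rho_0$, $\hat N$ and $N_j$ unchanged. Hence the current and the charge fluctuations are those of the free junction. Likewise, $\langle s_k^\dagger s_k\rangle$ equals the occupation of $b_{+k}$ in the free junction.

Let $S(E)$ be the $2\times2$ scattering matrix of that junction. For the chain, its first column consists of

$$r=1-i\Gamma_LG_{11},\qquad t=-i\sqrt{\Gamma_L\Gamma_R}\,G_{N1},$$

where $G$ is the retarded Green's function of the bridge. Below, a prime denotes a function evaluated at $E'=E-\omega$. We write $f_j$ for the Fermi functions, $\delta f=f_L-f_R$ and $O=S'^\dagger S$. Since $O$ is unitary,

$$|O_{LR}|^2=|O_{RL}|^2=1-|O_{jj}|^2=|rt'-r't|^2\equiv\Delta(E,E').\tag{19}$$

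Insert the outgoing operators $\sum_iS_{ji}(p)c_{ip}$ into Eq. (4). Wick's theorem gives the outgoing occupation

$$n_+(\omega)=\frac1{2\omega}\int dE\sum_{i,j}|O_{ij}|^2f_j(1-f_i')=n(\omega)+\frac1{2\omega}\int dE\,\Delta\,\delta f\,\delta f'.\tag{20}$$

The second step uses $\int dE\,f_j(1-f_j')=\omega\,n(\omega)$ and the identity

$$f_L(1-f_R')+f_R(1-f_L')=\sum_jf_j(1-f_j')+\delta f\,\delta f'.\tag{21}$$

In steady state, Eq. (15) reads $I_h=\int(d\omega/2\pi)\,\omega\sin^2\theta\,(n_+-n)$. *The heat released on the bridge is therefore exactly*

$$I_h=\frac1{2\pi}\iint_{E>E'}dE\,dE'\;g^2(E-E')\,|rt'-r't|^2\,\delta f\,\delta f'.\tag{22}$$

For an Ohmic bath the integral factorizes. Let a bar denote the average over energy with weight $\delta f/\phi$, which is normalized at every temperature, and put $\mathcal T=|t|^2$. Expanding the square and using $I=\phi\bar{\mathcal T}/2\pi$, we find

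$$\alpha=g^2\left(1-\bar{\mathcal T}-\frac{|\overline{rt^*}|^2}{\bar{\mathcal T}}\right).\tag{23}$$

These results lead to the following observations.

(1) The integrand of Eq. (22) is nonnegative. For any spectral density, temperature and bias,

$$0\le\alpha\le(1-\bar{\mathcal T})\,\sup_\omega g^2(\omega).\tag{24}$$

Here $\bar{\mathcal T}$ is the measured ratio $I/\phi$ in units of $e^2/h$. The factor $\delta f\,\delta f'$ also shows that $I_h=O(\phi^2)$ at small bias, with the Pauli principle treated exactly.

(2) For a single level, $|rt'-r't|^2=\Gamma_L\Gamma_R|G-G'|^2$, and an Ohmic bath gives $\alpha=g^2\big(1-|\bar G|^2/\overline{|G|^2}\big)$. If the level is at the center of the bias window and $T=0$, then with $\Gamma=\Gamma_L+\Gamma_R$,

$$\alpha=g^2\left(1-\frac\Gamma\phi\arctan\frac\phi\Gamma\right).\tag{25}$$

This describes the full crossover from coherent transmission, $\alpha\simeq g^2\phi^2/3\Gamma^2$, to sequential transport, $\alpha\to g^2$.

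(3) For a uniform chain with wave number $k(E)$, the multiple reflection series for $r$ contains even powers of $e^{ikN}$, and that for $t$ contains odd powers. By the Riemann–Lebesgue lemma, $\overline{rt^*}\to0$ as $N\to\infty$. Long uniform bridges whose band overlaps the bias window therefore attain the upper limit in Eq. (24).

(4) Equation (18) gives $q=O(g^2)$. Equations (22)–(25) thus also give the leading order in $g^2$ for the unscreened model. The matching condition makes this order exact.

## 6. Bounding the temperature rise

Following Ref. 3, we define the junction temperature $T_*$ as the temperature at which a weakly coupled probe bath receives no net heat. The probe couples to $\hat N$ with spectral density $\omega g_*^2(\omega)$, and its Bose function at temperature $T_B$ is $n_B(\omega)$.

The junction is any of those solved in Section 5. This includes $g=q=0$, in which case the probe represents the weakly coupled vibrations of the bridge itself.

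By the continuity equation, the matrix elements of $\hat N$ between scattering states have magnitude $|(O-1)_{ij}|/\omega$ [15]. The golden rule gives the heat flow into the probe:

$$I_*=\frac1{2\pi}\iint_{E>E'}g_*^2\sum_{i,j}|(O-1)_{ij}|^2\left[f_j(1-f_i')(1+n_B)-f_i'(1-f_j)\,n_B\right].\tag{26}$$

Write $n_B=n+(n_B-n)$. In the part that contains $n$, the terms with $i=j$ vanish by detailed balance, and the others simplify through Eq. (21). In the remaining part, the $j$th row and the $j$th column of $O-1$ have the same squared norm, $D_j=2-2\,\mathrm{Re}\,O_{jj}$. Hence

$$I_*(T_B)=\frac1{2\pi}\iint_{E>E'}g_*^2\Big[\Delta\,\delta f\,\delta f'-(n_B-n)\sum_jD_j\,(f_j'-f_j)\Big].\tag{27}$$

At $T_B=T$ this agrees with Eq. (22). Since $f_j'\ge f_j$, the electronic damping is nonnegative at every frequency and bias. The instabilities of Ref. 6 that arise from negative damping cannot occur for these modes, and $I_*$ decreases with $T_B$.

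Furthermore,

$$D_j=\Delta+|1-O_{jj}|^2\ge\Delta.\tag{28}$$

Any energy dependence of the scattering that heats the probe must therefore also damp it. Appendix B derives two consequences. *For every bridge and every probe spectrum,*

$$T_*\le T\cosh\frac{\phi}{2T}.\tag{29}$$

*For an Ohmic probe and leads at zero temperature,*

$$T_*\le\frac{\phi}{2\ln[(1+\sqrt5)/2]}\simeq1.04\,\phi.\tag{30}$$

A narrow symmetric level reaches exactly half the rise allowed by each bound, so neither can be improved by more than a factor of two. Neither bound requires any heat conduction away from the molecule. At 300 K and 10 mV, for example, Eq. (29) limits the rise to 5.7 K.

At larger bias, phonon conduction sets the temperature. Suppose that the weakly coupled vibrations lose heat to the leads at the rate $G_{th}(T_B-T)$. Since $I_*$ decreases with $T_B$, Eq. (24) gives

$$T_B-T\le\frac{I_*(T)}{G_{th}}\le\frac{I\phi}{G_{th}}\,\sup_\omega g_*^2(\omega).\tag{31}$$

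Take $g_*^2=0.038$, $I\phi=1$ nW and $G_{th}=20$ pW/K, which is the order of magnitude measured for alkanedithiol junctions [16]. The rise is then below 2 K, whatever the length, level structure or potential profile of the bridge.

## 7. Conclusions

A phonon bath that couples to the charge of a molecular bridge must share the dissipated energy with the leads. This fixes an optimal upper limit on its share at zero temperature, valid for all electronic interactions and all coupling strengths, and Eq. (14) extends the limit to finite temperature. With matched screening the heat is given exactly by Eq. (22), for bridges of any length. That solution can serve as a benchmark for approximate and numerical methods at finite bias. It also yields temperature bounds that do not depend on the structure of the bridge.

These limits concern coupling to the total charge. Equation (12) shows that baths which distinguish between sites can take much more of the power, and for them we have solved only the hopping limit. An undamped discrete mode has $\eta=1$, so Eq. (14) does not restrict it. The temperature bounds are of lowest order in the probe coupling. Finally, for one unscreened level with an Ohmic bath at $T=0$, the largest possible $\alpha$ lies between $g^2/(1+g^2)$ and $2g^2/(1+2g^2)$, and we have not determined it.

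## Appendix A

Here we derive Eq. (14) for $T>0$. Let $\rho_R(t)$ be the reduced state of the leads and the bath, and let $\mathcal S$ denote the von Neumann entropy. The relative entropy of $\rho_R$ with respect to $\rho_0$ is

$$\mathcal D=\beta Q(t)-\left[\mathcal S(\rho_R)-\mathcal S(\rho_0)\right].$$

The total entropy is conserved and subadditive, and the entropy of the bridge is at most $\ln d$. As in Ref. 17, it follows that

$$\mathcal D\le\beta Q(t)+\ln d.\tag{32}$$

Let $A$ be a reservoir observable that commutes with $K$. The relative entropy of $\rho_R$ with respect to the state $\rho_0e^A/\langle e^A\rangle_0$ is nonnegative, which means

$$\langle A\rangle_t\le\mathcal D+\ln\langle e^A\rangle_0.\tag{33}$$

For $0<y<1$, choose

$$A=\sum_k\lambda_k\,(s_k^\dagger s_k-n_k),\qquad\lambda_k=y\beta k\,\frac{\sin^2\theta_k}{\eta}\le y\beta k.$$

By Eq. (15), $\langle A\rangle_t=y\beta Q_B/\eta$. The $s_k$ are independent and thermal in $\rho_0$, so $\ln\langle e^A\rangle_0=\sum_k\chi_k(\lambda_k)$, with

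$$\chi_k(\lambda)=\ln\frac{1-e^{-\beta k}}{1-e^{-\beta k+\lambda}}-\lambda n_k.$$

This function is convex and has zero slope at $\lambda=0$, so it increases for $\lambda>0$. We may therefore replace $\lambda_k$ by $y\beta k$. For large $\ell$,

$$\sum_k\chi_k(y\beta k)\simeq\frac{\ell}{2\pi}\,\frac{\pi^2}{6\beta}\left(\frac1{1-y}-1-y\right)=\ell\beta P_T\frac{y^2}{1-y}.\tag{34}$$

Combine Eqs. (32)–(34), divide by $y\beta t$, and take $\ell\to\infty$ followed by $t/\ell\to1$. The result is

$$\frac{I_h}{\eta}\le\frac{I\phi}{y}+P_T\frac{y}{1-y}.\tag{35}$$

The right hand side is smallest at $y/(1-y)=\sqrt{I\phi/P_T}$, where it equals $I\phi+2\sqrt{P_TI\phi}$.

## Appendix B

Since $I_*$ decreases with $T_B$, it is enough to show that $I_*\le0$ at the temperatures stated in Eqs. (29) and (30). We measure energies from the center of the bias window.

For Eq. (29), put $c=\cosh(\beta\phi/2)$, $w=\beta\omega/2$ and $T_B=cT$. With $C_j=\cosh[\beta(E-\mu_j)/2]$, we have

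$$f_j'-f_j=\frac{\sinh w}{2C_jC_j'},\qquad\delta f=\frac{\sinh(\beta\phi/2)}{2C_LC_R},\qquad n_B-n=\frac{\sinh(w-w/c)}{2\sinh(w/c)\sinh w}.$$

Moreover,

$$C_LC_L'+C_RC_R'=\cosh w+c\cosh\frac{\beta(E+E')}2\ge\cosh w+c.$$

Using $\sinh(w-w/c)\ge(c-1)w/c$, we obtain

$$\frac{(n_B-n)\sum_j(f_j'-f_j)}{\delta f\,\delta f'}\ge\frac{\sinh(w-w/c)}{\sinh(w/c)}\,\frac{\cosh w+c}{c^2-1}\ge\frac{w/c}{\sinh(w/c)}\,\frac{\cosh w+c}{1+c}.\tag{36}$$

Compare the power series of $(\cosh w+c)/(1+c)$ and $\sinh(w/c)/(w/c)$. Their constant terms agree. For $m\ge1$, the coefficient of $w^{2m}$ is larger in the first, because $2m+1>2\ge(1+c)/c^{2m}$. The ratio in Eq. (36) is therefore at least one. Together with Eq. (28), this makes the integrand of Eq. (27) nonpositive everywhere and proves Eq. (29).

For Eq. (30), take $T=0$ and constant $g_*$. Let $z(E)$ be the projector onto the vector $(r,t)$, divided by $\sqrt2$. Then $\Delta=\|z-z'\|^2$ in the Hilbert–Schmidt norm. Omitting the factor $g_*^2/2\pi$, the heating term in Eq. (27) is

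$$\mathcal H=\iint_{\mu_R<E'<E<\mu_L}\|z-z'\|^2=\phi\int_{\mu_R}^{\mu_L}\|z-\bar z\|^2\,dE.$$

In the damping term for $j=L$, keep only the pairs with $E>\mu_L$ and $E'$ inside the window. For these pairs $D_L\ge\|z-z'\|^2$ and $n_B(E-E')\ge n_B(E-\mu_R)$. The mean $\bar z$ minimizes the mean squared distance, so at each fixed $E$,

$$\int_{\mu_R}^{\mu_L}\|z(E)-z(E')\|^2\,dE'\ge\mathcal H/\phi.$$

The term $j=R$ is treated in the same way, with $E$ inside the window and $E'<\mu_R$. The total damping is thus at least $2m(\phi)\mathcal H/\phi$, where

$$m(\epsilon)=\int_\epsilon^\infty n_B\,d\omega=-T_B\ln\left(1-e^{-\epsilon/T_B}\right).$$

Hence $I_*\le0$ when $2m(\phi)=\phi$. With $\xi=e^{-\phi/2T_B}$, this condition is $\xi^2+\xi=1$, which gives Eq. (30).

Finally, consider one level at the center of the window, with $\Gamma_L=\Gamma_R=\Gamma/2$. Then $D_j=2\Delta$, and as $\Gamma\to0$,

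$$\Delta\to\frac{\pi\Gamma}{2}\left[\delta(E)+\delta(E')\right].$$

For a probe of low frequency, setting Eq. (27) to zero gives $T_*-T=T\sinh^2(\phi/4T)$, which is half the rise in Eq. (29). For an Ohmic probe at $T=0$ it gives $4m(\phi/2)=\phi$, whose solution is half the value in Eq. (30).
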